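\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\rhd}{}
\renewcommand{\rhd}{r_{h.d.}}
\newcommand{\rmax}{r_{\max}}

\begin{document}

\title{Exactly when does a half-duplex relay need a dynamic schedule?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine in closed form the diversity-multiplexing tradeoff (DMT) of the half-duplex relay channel with receive channel state information, for all SNR exponents $a,b,c$ of the source-relay, relay-destination and direct links and all multiplexing gains $r$. Kolte, \"Ozg\"ur and Diggavi found this tradeoff for $a=b$ and left the asymmetric case open. We give an explicit optimal listening time for quantize-map-and-forward (QMF) relaying, and a converse that holds for all relay strategies. Dynamic decode-and-forward and static schedules are both suboptimal exactly when $0<c<a<b$ and $r$ lies strictly between $c$ and the largest multiplexing gain. Moreover, whenever one listening time is not enough, no finite number of listening times is enough. We also find the tradeoffs under static schedules and under global channel knowledge. Finally, for any number of parallel relays with arbitrary exponents, we characterize the DMT by a finite linear program, which we solve when the paths are identically distributed.
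\end{abstract}

\section{Introduction}
A half-duplex relay has to decide how long to listen before it starts to transmit. Over a slowly fading channel it must do so knowing only its incoming link. The diversity-multiplexing tradeoff (DMT) \cite{ZT} measures how much reliability is at stake in this decision.

Let the average SNRs of the source-relay, relay-destination and source-destination links be $\rho^a$, $\rho^b$ and $\rho^c$. Two strategies account for the known optimality results on this channel.
\begin{itemize}
\item In \emph{static} quantize-map-and-forward (QMF) \cite{ADT}, the relay listens for a fixed fraction of the block and forwards a quantized version of what it has heard. This is optimal for $(a,b,c)=(1,1,1)$ \cite{PAT}.
\item In \emph{dynamic decode-and-forward} (DDF) \cite{AES}, the relay listens until it can decode. This is optimal for $(a,b,c)=(1,1,0)$ \cite{GKGP}.
\end{itemize}
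The closest work to ours is by Kolte, \"Ozg\"ur and Diggavi \cite{KOD}, building on \cite{OD,KO}. They showed that static QMF attains the full-duplex DMT when $c\ge\min(a,b)$ or $r\le c$. In the remaining range they found the DMT for $a=b$, where one of the two strategies above is always optimal. For $a\ne b$ they reduced the problem to a min-max-min optimization and left its solution open. A numerical evaluation at $(a,b,c)=(1.5,2,0.5)$ led them to suggest that \emph{dynamic QMF}, in which the listening time depends on the incoming gain but need not permit decoding, is then required. They proved that it is required for two parallel relays whose four links are equally strong on average.

Unequal exponents, and the comparison of static, local and global schedules, go back to Nagpal \emph{et al.} \cite{NPTN}. They studied a two-antenna destination and treated local schedules numerically at high rates. The multiple-antenna channel with equal exponents and globally chosen schedules is solved in \cite{KV}. The largest multiplexing gain of our channel is its generalized degrees of freedom, found in \cite{CTKS}.

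In this paper we settle the single-relay problem for all $(a,b,c,r)$. In the range left open, the answer depends on which hop is stronger.
\begin{itemize}
\item If $a\ge b$, DDF is optimal up to an explicit multiplexing gain $r_0$, and static QMF is optimal from $r_0$ on.
\item If $a<b$ and $c>0$, both are strictly suboptimal throughout the range. Dynamic QMF with an explicit schedule is optimal.
\item If $c=0$, DDF is optimal.
\end{itemize}
Thus the suggestion of \cite{KOD} is correct when the first hop is the weaker one and a direct link is present, but does not extend to $a>b$. We also show that a relay restricted to finitely many listening times is never optimal unless a static relay is. Lastly, we extend the two-relay result of \cite{KOD} to any number of parallel relays with arbitrary exponents.

Section~\ref{sec:model} gives the model and two preliminary lemmas, and Section~\ref{sec:main} states the results. Section~\ref{sec:relay} proves the formula for the DMT, and Section~\ref{sec:compare} compares the strategies. Parallel relays are treated in Section~\ref{sec:par}, and Section~\ref{sec:conc} concludes. The Appendix proves the general converse.

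\section{Model and Preliminaries}\label{sec:model}
\subsection{Model}
We use the two networks of \cite{KOD}, allowing more relays in the second. Each link $\ell$ has an exponent $\bar\omega_\ell\ge0$ and a gain $g_\ell=h_\ell\rho^{\bar\omega_\ell/2}$. The $h_\ell$ are independent $\mathcal{CN}(0,1)$ variables, constant over a block. All noises are independent $\mathcal{CN}(0,1)$, and logarithms are natural.

In the \emph{$(a,b,c)$-relay channel}, the gains $g_{sr},g_{rd},g_{sd}$ have exponents $a,b,c$. While the relay listens, it receives $g_{sr}x_s$ and the destination receives $g_{sd}x_s$. While the relay transmits, it receives nothing and the destination receives $g_{sd}x_s+g_{rd}x_r$. Noise is added to each received signal.

In the \emph{parallel relay network} there are $N$ half-duplex relays and no direct link. Relay $i$ has an incoming link of exponent $a_i>0$ and an outgoing link of exponent $b_i>0$. The $2N$ links are orthogonal, each with its own input and output.

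The block length $n$ is arbitrary and may depend on $\rho$. Each channel input has energy at most $n$ in every block. The source knows none of the gains, and the destination knows all of them. At each instant a relay chooses its mode and its symbol from its past observations, its incoming gain and private randomness.

A family of codes with rate $R(\rho)$ and average error probability $P_e(\rho)$ has multiplexing gain $r=\lim R/\log\rho$ and diversity $\liminf(-\log P_e/\log\rho)$. For $r>0$, the DMT $d^*(r)$ is the supremum of the diversities at multiplexing gain $r$.

We also consider two variants for the single relay. With \emph{global} channel state information (CSI), the relay knows all three gains; we write $d_G(r)$ for the DMT. A strategy with receive CSI is \emph{$K$-level} if, for each $\rho$, the fraction of the block spent listening takes at most $K$ values. It is \emph{static} if $K=1$, and $d_S(r)$ denotes the DMT of static strategies.

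\subsection{Preliminaries}
A \emph{state} is a vector $\omega$ with $0\le\omega_\ell\le\bar\omega_\ell$. It represents the exponents of the instantaneous SNRs, and its \emph{cost} is
\[
s(\omega)=\sum_\ell(\bar\omega_\ell-\omega_\ell).
\]
We write $\omega=(\alpha,\beta,\gamma)$ for the single relay and $\omega=(\alpha_i,\beta_i)_{i\le N}$ for parallel relays. For listening fractions $t$ or $t=(t_i)$ in $[0,1]$, define respectively
\begin{align*}
\rhd(t,\omega)&=\min\{t\max(\alpha,\gamma)+(1-t)\gamma,\ t\gamma+(1-t)\max(\beta,\gamma)\},\\
\rhd(t,\omega)&=\sum_i\min\{t_i\alpha_i,\ (1-t_i)\beta_i\}.
\end{align*}
A \emph{schedule} is a measurable map $\omega\mapsto t$. It is \emph{local} if each relay's fraction depends only on its incoming exponent. Strategies with receive CSI, $K$-level strategies and strategies with global CSI correspond to local schedules, local schedules with at most $K$ values, and arbitrary schedules, respectively.

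Let $I(t,g)$ be the smallest cut value under independent Gaussian inputs. For the single relay it is the minimum of
\begin{align*}
&t\log(1+|g_{sr}|^2+|g_{sd}|^2)+(1-t)\log(1+|g_{sd}|^2),\\
&t\log(1+|g_{sd}|^2)+(1-t)\log(1+|g_{rd}|^2+|g_{sd}|^2).
\end{align*}
For parallel relays it is $\sum_i\min\{t_i\log(1+|g_{sr_i}|^2),(1-t_i)\log(1+|g_{r_id}|^2)\}$.

We use the following property of QMF \cite[Section VIII-C]{ADT}, in the form employed in \cite[Section IV]{NPTN} and \cite[Section II-B]{KOD}. There is a constant $\kappa$, depending only on the number of relays, such that the following holds. Let each relay listen for an initial fraction of the block that is a measurable function of the gains it knows. Then, for every $R$ and $\epsilon>0$, some QMF code of rate $R$ has
\begin{equation}\label{eq:qmf}
P_e\le\Pr\{I(t,g)\le R+\kappa\}+\epsilon .
\end{equation}

\begin{lem}\label{lem:ach}
If a schedule has $\rhd\ge r$ at every state of cost less than $\delta$, then QMF with this schedule achieves diversity at least $\delta$ at multiplexing gain $r$.
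\end{lem}
\begin{proof}
Let $\omega_\ell$ be $\log|g_\ell|^2/\log\rho$, truncated to $[0,\bar\omega_\ell]$. Then $I(t,g)\ge\rhd(t,\omega)\log\rho$. With $R=r\log\rho-\kappa-1$, the event in \eqref{eq:qmf} forces $s(\omega)\ge\delta$. The link costs are independent, and $\Pr\{\bar\omega_\ell-\omega_\ell>x\}\le\rho^{-x}$ for $x\ge0$. Hence $\Pr\{s(\omega)\ge\delta\}\le\rho^{-\delta+o(1)}$. Take $\epsilon=\rho^{-\delta}$.
\end{proof}

The matching converse covers relays whose modes depend on their received signals, and hence on the message.

\begin{lem}\label{lem:conv}
Fix one of the three classes of strategies above and $r>0$. Let $\mathcal W$ be a finite set of states of cost at most $\delta$. Suppose that every schedule of the corresponding class has $\rhd\le r$ at some state of $\mathcal W$. Then every family of codes in the class has diversity at most $\delta$ at multiplexing gain $r$.
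\end{lem}
\begin{proof}
See the Appendix.
\end{proof}

\section{Main Results}\label{sec:main}
Put $m=\min(a,b)$ and $M=\max(a,b)$. For $c<m$, let
\[
\rmax=\frac{ab-c^2}{a+b-2c}\in(c,m),\qquad r_0=\frac{a(b-c)}{a+b-2c}.
\]
We call the range $c<m$, $c<r<\rmax$ the \emph{main range}. In this range the numbers
\[
A=a-r,\qquad B=b-r,\qquad C=r-c
\]
are positive, and $AB-C^2=(a+b-2c)(\rmax-r)>0$. Define
\[
w=\min\{r,\sqrt{AB}\},\qquad
\theta=\min\Big\{\frac rA,\ \frac{b-c}{a-c}\Big\},\qquad
\varphi(z)=A-\frac{z^2}{B}+z-C .
\]
Note that $C\le w$, and that $\theta=r/A$ exactly when $r\le r_0$.

\begin{thm}\label{thm:main}
The DMT of the half-duplex $(a,b,c)$-relay channel with receive CSI is
\[
d^*(r)=\begin{cases}
(m-r)^++(c-r)^+ & \text{if } c\ge m\text{ or } r\le c,\\
\min\{\varphi(C),\ \varphi(w),\ B-\theta C\} & \text{if } c<m,\ c<r<\rmax,\\
0 & \text{if } c<m,\ r\ge\rmax .
\end{cases}
\]
In the main range it is attained by QMF with listening time
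\begin{equation}\label{eq:sched}
t(\alpha)=\frac{r-\hat\gamma}{\alpha-\hat\gamma},\qquad
\hat\gamma=\big(c+a-\alpha-d^*(r)\big)^+,
\end{equation}
for $\alpha>a-d^*(r)$. The listening time for smaller $\alpha$ is arbitrary.
\end{thm}

The first case is from \cite{KOD}. The rule \eqref{eq:sched} has a simple meaning. Given $\alpha$, the quantity $\hat\gamma$ is the weakest direct link that must be tolerated to reach diversity $d^*(r)$. The relay listens just long enough that its observations, together with those made over such a link, carry the message. DDF is the rule obtained by always taking $\hat\gamma=0$.

\begin{thm}\label{thm:SG}
In the main range,
\begin{align*}
d_S(r)&=\max\Big\{\frac{AB-C^2}{M-c},\ \ \frac{a+b+c}{2}-r-\frac12\sqrt{(M-m+c)^2+4rC}\Big\},\\
d_G(r)&=\min_{z\in\{C,w\}}\Big\{\frac{AB-z^2}{M-r}+z-C\Big\}.
\end{align*}
Outside the main range, $d_S=d_G=d^*$.
\end{thm}

\begin{thm}\label{thm:class}
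In the main range the following hold.
\begin{enumerate}
\item If $a\ge b$, then
\[
d^*(r)=B-\theta C=\begin{cases}
b-\dfrac{(a-c)r}{a-r}& \text{if } r\le r_0,\\[2mm]
\dfrac{ab-c^2-(a+b-2c)r}{a-c}& \text{if } r\ge r_0 .
\end{cases}
\]
\item DDF is optimal if and only if $c=0$, or $a\ge b$ and $r\le r_0$.
\item If $a\ge b$ and $r\ge r_0$, static QMF with $t=(b-c)/(a+b-2c)$ is optimal. In every other case, and for every finite $K$, the DMT of $K$-level strategies is strictly less than $d^*(r)$.
\end{enumerate}
In particular, DDF and all static strategies are suboptimal if and only if $0<c<a<b$.
\end{thm}

For $a=b=p$ we have $r_0=p/2$, and we recover \cite[Theorem 1]{KOD}. For the channel $(1.5,2,0.5)$ evaluated numerically in \cite{KOD}, at $r=0.8$ we get $d^*=5/8$. DDF and the best static strategy both give $1/2$ there.

We next consider parallel relays. Put $m_i=\min(a_i,b_i)$. For $0\le d\le\sum_im_i$, let $V(d)$ be the set of vertices of the polytope
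\[
\mathcal P(d)=\Big\{v:\ 0\le v_i\le m_i,\ \sum_iv_i=d\Big\},
\]
and let $S_i=\{0,m_i\}\cup\{v_i:v\in V(d)\}$. Call a function $f_i$ on $S_i$ \emph{admissible} if it is nonincreasing, $f_i(m_i)=0$, and
\begin{equation}\label{eq:adm}
\frac{f_i(\sigma)}{a_i-\sigma}+\frac{f_i(\tau)}{b_i+\sigma-\tau}\le1
\qquad\text{for all }\sigma\le\tau<m_i\text{ in }S_i .
\end{equation}
The quantity
\[
\Lambda(d)=\max_{f_1,\dots,f_N\text{ admissible}}\ \min_{v\in V(d)}\ \sum_if_i(v_i)
\]
is the value of a finite linear program.

\begin{thm}\label{thm:par}
The DMT of the parallel relay network with receive CSI is
\[
d^*(r)=\sup\{d:\Lambda(d)\ge r\},
\]
where the supremum of the empty set is $0$. If $(a_i,b_i)=(a,b)$ for all $i$, write $d=(N-1-j)m+\sigma$ with $j\in\{0,\dots,N-1\}$ and $0\le\sigma<m$. Then
\begin{equation}\label{eq:Lambda}
\Lambda(d)=jp+q-\min\{ja,\ b-\sigma\}\Big(\frac pa+\frac q{b-\sigma}-1\Big)^+,
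\qquad p=\frac{ab}{a+b},\quad q=\frac{(m-\sigma)M}{m-\sigma+M}.
\end{equation}
\end{thm}

For $a\ge b$, inverting \eqref{eq:Lambda} gives $d^*(r)=Nb-ar/(a-r)$ for $r\le p$, and $d^*(r)=Nb-(a+b)r/a$ for $p\le r\le Np$. The case $N=2$, $a=b=1$ is \cite[Theorem 2]{KOD}.

\section{The half-duplex $(a,b,c)$-relay channel}\label{sec:relay}
In this section we prove Theorem~\ref{thm:main}.

\subsection{Outside the main range}
Suppose that $c\ge m$ or $r\le c$. We recall the argument of \cite{KOD} in our notation. Set $\gamma=\min(c,r)$, give the weaker hop the exponent $\min(m,r)$, and leave the other hop at its maximum. This state has cost $(m-r)^++(c-r)^+$, and $\rhd\le r$ for every $t$.

Conversely, take $t=1/2$ and put $\mu=\min(\alpha,\beta)$. If $\rhd<r$, then $\gamma<r$ and $\gamma+\mu<2r$. The cost is at least $(c-\gamma)+(m-\mu)$. This is at least $(c-r)^+$, which suffices if $r\ge m$. It is also at least $c+m-2r$, which suffices if $r<m$, since then $r\le c$.

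If $c<m$ and $r\ge\rmax$, the state $(a,b,c)$ has cost $0$ and satisfies $\max_t\rhd=\rmax\le r$.

By Lemmas~\ref{lem:ach} and~\ref{lem:conv}, this proves the first and third cases of Theorem~\ref{thm:main} and the last assertion of Theorem~\ref{thm:SG}. From here to the end of Section~\ref{sec:compare} we work in the main range.

\subsection{A change of variables}
Describe a state and a listening time by
\[
x=\alpha-r\in[-r,A],\qquad y=\beta-r\in[-r,B],\qquad z=r-\gamma\in[C,r],\qquad u=\frac t{1-t}.
\]
The cost is then $s=(A-x)+(B-y)+(z-C)$.

Since $\gamma<r$, the choices $t=0$ and $t=1$ always give $\rhd<r$. For $0<t<1$, the two terms of $\rhd$ are at least $r$ exactly when $tx\ge(1-t)z$ and $(1-t)y\ge tz$, respectively. Hence
\begin{equation}\label{eq:crit}
\rhd\ge r\iff ux\ge z\ \text{ and }\ y\ge uz .
\end{equation}
Likewise, $\rhd>r$ exactly when both inequalities are strict.

Let $\delta=\min\{\varphi(C),\varphi(w),B-\theta C\}$. We have $\delta>0$, because $\varphi(C)=(AB-C^2)/B$, because $\varphi(w)\ge w-C$, and because
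\begin{equation}\label{eq:third}
B-\theta C=\max\Big\{\frac{AB-rC}{A},\ \frac{AB-C^2}{a-c}\Big\}.
\end{equation}
We will often use $A+C=a-c$ and $B+C=b-c$.

\subsection{Upper bound}
\begin{lem}\label{lem:upper}
We have $d_G(r)\le\min\{\varphi(C),\varphi(w)\}$ and $d^*(r)\le\delta$.
\end{lem}
\begin{proof}
For $z\in[C,w]$, the point $(z^2/B,B,z)$ is a state of cost $\varphi(z)$. It has $xy=z^2$, so the two inequalities in \eqref{eq:crit} cannot both be strict. Lemma~\ref{lem:conv} gives $d^*\le d_G\le\varphi(z)$.

For the remaining bound we use two states that the relay cannot tell apart, as in \cite[Lemma 6]{KOD}:
\[
\omega_1=(A,\theta C,C),\qquad\omega_2=(A,B,\theta A).
\]
These are states. Indeed, $\theta C<B$ by \eqref{eq:third}, and $\theta A\le r$. Also $\theta A\ge C$, since $r\ge C$ and $A(B+C)>C(A+C)$. The cost of $\omega_1$ is $B-\theta C$. The cost of $\omega_2$ is $\theta A-C\le B-\theta C$, since $\theta(A+C)\le B+C$.

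A local schedule uses the same $u$ at both states. If $u\ge\theta$, then $\rhd\le r$ at $\omega_1$. If $u\le\theta$, then $\rhd\le r$ at $\omega_2$. Lemma~\ref{lem:conv} gives $d^*\le B-\theta C$.
\end{proof}

\subsection{An optimal dynamic schedule}
For $x\in[A-\delta,A]$ we have $x\ge A-\varphi(C)=C^2/B>0$. Define
\begin{equation}\label{eq:L}
\eta(x)=C+\delta-A+x,\qquad\hat z(x)=\min\{r,\eta(x)\},\qquad L(x)=\frac{\hat z(x)}{x}.
\end{equation}
Then $C\le\hat z\le\eta\le C+\delta$. The next inequality is the main step in the proof.

\begin{lem}\label{lem:key}
For $x\in[A-\delta,A]$ and $C\le z\le\hat z(x)$,
\[
B+z-\eta(x)\ge L(x)\,z .
\]
\end{lem}
\begin{proof}
We must show that $B-\eta\ge(L-1)z$. It suffices to take $z=\hat z$ if $L\ge1$, and $z=C$ if $L<1$.

\emph{Case I: $L\ge1$.} First, $\hat z\le w$. This is clear if $w=r$. If $w=\sqrt{AB}$, then $\hat z\le C+\delta\le C+\varphi(w)=w$. Since $\varphi$ is concave, it follows that $\delta\le\varphi(\hat z)$, that is,
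\[
\eta\le x+\hat z-\hat z^2/B .
\]
Together with $\hat z\le\eta$, this gives $\hat z^2\le xB$. As $x\le\hat z$, we also get $x\le B$. Therefore
\[
B-\eta-(L-1)\hat z\ \ge\ B-x+\frac{\hat z^2}{B}-\frac{\hat z^2}{x}
=(B-x)\Big(1-\frac{\hat z^2}{xB}\Big)\ \ge\ 0 .
\]

\emph{Case II: $L<1$.} First, $\hat z\le\theta A$. This is clear if $\theta=r/A$. Otherwise $\theta(A+C)=B+C$, and $\hat z\le C+\delta\le B+C-\theta C=\theta A$. Hence
\[
L-\theta\le\frac{\hat z}{x}-\frac{\hat z}{A}=L\,\frac{A-x}{A}.
\]
Since $L<1$ and $C\le\hat z<x\le A$, we obtain $(L-\theta)C\le A-x$. Using $B-\delta\ge\theta C$,
\[
B-\eta=(B-\delta)-C+(A-x)\ \ge\ \theta C-C+(L-\theta)C=(L-1)C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the local schedule $u=L(x)$ for $x>A-\delta$. A state of cost less than $\delta$ has $x>A-\delta$ and $(B-y)+z<\eta(x)$. In particular $z\le\hat z(x)=ux$. By Lemma~\ref{lem:key}, also $y>B+z-\eta(x)\ge uz$. So $\rhd\ge r$ by \eqref{eq:crit}. Lemmas~\ref{lem:ach} and~\ref{lem:upper} now give $d^*(r)=\delta$. Finally, $t=\hat z/(x+\hat z)$ and $r-\hat z=(c+a-\alpha-\delta)^+$, which is \eqref{eq:sched}.
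\end{proof}

\section{When are dynamic strategies necessary?}\label{sec:compare}
In this section we prove Theorems~\ref{thm:SG} and~\ref{thm:class}. Exchanging $(a,\alpha,t)$ with $(b,\beta,1-t)$ preserves $\rhd$ and the cost. It also preserves the classes of constant schedules and of arbitrary schedules. We may therefore assume $a\le b$ in the proof of Theorem~\ref{thm:SG}, which occupies the next two subsections.

\subsection{DMT with global CSI}
For $a\le b$ the claimed value of $d_G$ is $\delta_G=\min\{\varphi(C),\varphi(w)\}$, which is an upper bound by Lemma~\ref{lem:upper}.

Consider a state of cost $s<\delta_G$. Since $\delta_G<A\le B$, we have $x,y>0$. Since $z\le r$ and $z<C+\varphi(w)$, we have $z\le w$. By concavity, $s<\varphi(z)$. Hence
\[
AB-xy=B(A-x)+x(B-y)\le B(s-z+C)<AB-z^2 .
\]
Thus $xy>z^2$, and $u=z/x$ satisfies \eqref{eq:crit}. Lemma~\ref{lem:ach} gives $d_G=\delta_G$.\hfill$\square$

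\subsection{DMT with a static schedule}
For fixed $u>0$, the least costs of a state with $ux\le z$ and of a state with $y\le uz$ are, respectively,
\[
F(u)=\min_{C\le z\le r}\big[(A-z/u)^++z-C\big],\qquad
G(u)=\min_{C\le z\le r}\big[(B-uz)^++z-C\big].
\]
Suppose that $F(u_0)=G(u_0)$. The constant schedule $u_0$ achieves this common value by Lemma~\ref{lem:ach}. A minimizing state for $F(u_0)$ has $\rhd\le r$ for all $u\le u_0$, and one for $G(u_0)$ has $\rhd\le r$ for all $u\ge u_0$. By Lemma~\ref{lem:conv}, the common value is $d_S$.

It remains to find $u_0$. For $1\le u\le B/C$ the minima are attained at $z=C$ and $z=\min\{r,B/u\}$, so
\[
F(u)=(A-C/u)^+,\qquad G(u)=\max\{B/u,\ B-(u-1)r\}-C .
\]
The increasing function $A-C/u$ meets the decreasing function $B/u-C$ at $u_1=(b-c)/(a-c)\ge1$. It meets the decreasing function $B-(u-1)r-C$ at the positive root $u_2$ of
\[
ru^2-(b-a+c)u-C=0 .
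\]
It therefore meets their maximum at $u_0=\max\{u_1,u_2\}$. At $u=B/C$ this maximum equals $0$, while $A-C/u>0$. Hence $u_0<B/C$, and the value at $u_0$ is positive. We conclude that $d_S=A-C/u_0$. Substituting
\[
A-\frac C{u_1}=\frac{AB-C^2}{b-c},\qquad
\frac C{u_2}=\frac{\sqrt{(b-a+c)^2+4rC}-(b-a+c)}2
\]
completes the proof of Theorem~\ref{thm:SG}.\hfill$\square$

\subsection{Dynamic decode-and-forward}
We now drop the assumption $a\le b$. In our notation, \cite[Lemma 3]{KOD} states that in the main range DDF has diversity
\begin{equation}\label{eq:ddf}
d_{DDF}(r)=\frac{(AB-rC)^+}{\max\{A,B,r\}} .
\end{equation}

\emph{The case $a\ge b$.} Suppose that $r\le r_0$. Then $r\le a/2$, so the denominator in \eqref{eq:ddf} is $A$, and $d_{DDF}=B-\theta C$. Since $d_{DDF}\le d^*\le B-\theta C$, equality holds throughout.

Suppose that $r\ge r_0$. Then $d_S\ge(AB-C^2)/(a-c)=B-\theta C$, and equality holds in the same way. The optimal static schedule is the one given by $u_1$. After undoing the exchange of the hops, it is $t=(b-c)/(a+b-2c)$. If $r>r_0$, then $\theta<r/A$, so $d^*>(AB-rC)^+/A\ge d_{DDF}$.

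\emph{The case $c=0$.} Here $C=w=r$ and $r<\rmax=r_0$, so $\theta=r/A$. Also $r<\max\{A,B\}$. Hence $d^*=(AB-r^2)/\max\{A,B\}=d_{DDF}$.

\emph{The case $a<b$, $c>0$.} Since $d^*>0$, we may assume that $AB>rC$. Then $d_{DDF}\le(AB-rC)/B$. We show that each of the three terms defining $d^*$ is larger. By \eqref{eq:third},
\[
B-\theta C\ge\frac{AB-rC}{A}>\frac{AB-rC}{B}.
\]
Next, $C<r$ gives $B\varphi(C)=AB-C^2>AB-rC$. Finally, $C<w<B$ gives
\[
B\varphi(w)=AB-w^2+B(w-C)>AB-wC\ge AB-rC .
\]

This proves parts 1) and 2) of Theorem~\ref{thm:class}, and the first assertion of part 3).

\subsection{Finitely many listening times}
\begin{lem}\label{lem:levels}
If $a<b$ or $r<r_0$, then for every $K$ the DMT of $K$-level strategies is less than $\delta=d^*(r)$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{eq:big}
\delta+C>\min\{A,r\}.
\end{equation}
Suppose that $a<b$. For $z\in\{C,w\}$ we have $0<z<B$, so $\varphi(z)+C=A+z(1-z/B)>A$. Moreover $B-\theta C+C\ge A(B+C)/(A+C)>A$. Now suppose that $a\ge b$ and $r<r_0$. Then $\theta(A+C)<B+C$, so $\delta+C=B+C-\theta C>\theta A=r$. This proves \eqref{eq:big}.

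For $x\in[A-\delta,A]$, put
\[
U(x)=\min_{C\le z\le\hat z(x)}\frac{B+z-\eta(x)}{z}.
\]
By Lemma~\ref{lem:key}, $L\le U$. Both functions are continuous. The function $U$ is strictly decreasing, because $\eta$ is strictly increasing and $\hat z$ is nondecreasing.

There is a point $x^*\in[A-\delta,A]$ with $L(x^*)=U(x^*)$:
\begin{itemize}
\item If $\delta=\varphi(z)$ with $z\in\{C,w\}$, take $x^*=z^2/B$. Then $\eta=\hat z=z$, so $U\le B/z=L$.
\item If $\delta=B-\theta C$, take $x^*=A$. Then $\eta=B+C-\theta C$ and $\hat z=\theta A$, so $U\le(B+C-\eta)/C=\theta=L$.
\end{itemize}
Write $u^*$ for this common value. If $x^*<A$, then $U(x)<u^*$ for $x>x^*$. If $x^*=A$, note that
\[
L(x)=\min\Big\{\frac rx,\ 1+\frac{\delta+C-A}{x}\Big\}
\]
is strictly decreasing near $A$, by \eqref{eq:big}. So $L(x)>u^*$ for $x$ slightly less than $A$. In either case, as $x$ approaches $x^*$ from one side, the intervals $[L(x),U(x)]$ shrink to $u^*$ without containing it. We can thus choose $x_0,\dots,x_K\in(A-\delta,A)$ whose intervals are pairwise disjoint.

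Now replace $\delta$ by a slightly smaller number $\delta'$ in the definitions of $\eta,\hat z,L,U$. This can only enlarge the intervals. By continuity they remain disjoint, and still $x_k>A-\delta'$. For each $k$, take the two states
\[
\big(x_k,\ B,\ \hat z(x_k)\big),\qquad\big(x_k,\ B+z_k-\eta(x_k),\ z_k\big),
\]
where $z_k$ attains the minimum in $U(x_k)$. Both have cost at most $\delta'$. By \eqref{eq:crit}, a local schedule has $\rhd>r$ at both only if $L(x_k)<u(x_k)<U(x_k)$. A schedule with at most $K$ values cannot meet these $K+1$ conditions. Lemma~\ref{lem:conv} bounds the diversity by $\delta'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:class}.

\section{The Parallel Relay Network}\label{sec:par}
The number $f_i(\tau)$ in Theorem~\ref{thm:par} represents the rate that path $i$ guarantees when its two links have total cost at most $\tau$. The point of the proof is that these guarantees can always be taken concave in $\tau$. A worst case then occurs at a vertex of $\mathcal P(d)$.

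We write $x\parallel y=xy/(x+y)$, and omit the index $i$ in the next lemma.

\begin{lem}\label{lem:hull}
Let $f$ be admissible on a finite set $S\subset[0,m]$ containing $0$ and $m$. Let $\bar f$ be its least concave majorant on $[0,m]$. For $0\le\sigma<m$, put $t=\bar f(\sigma)/(a-\sigma)$. Then $0\le t\le1$ and
\begin{equation}\label{eq:hull}
(1-t)(b+\sigma-\tau)\ge\bar f(\tau)\qquad\text{for }\sigma\le\tau\le m .
\end{equation}
\end{lem}
\begin{proof}
The function $\bar f$ is nonnegative and nonincreasing. It interpolates $f$ linearly between the points of a subset of $S$ containing $0$ and $m$. Call these points knots. If $\sigma\le\tau<m$ are both knots, then \eqref{eq:hull} is \eqref{eq:adm}. We extend it in three steps.

First let $\tau=\sigma$. Then \eqref{eq:hull} says that $\bar f(\sigma)\le(a-\sigma)\parallel b$. This holds at all knots, including $m$, and the right side is concave in $\sigma$. So it holds everywhere. It follows that $t\le1$, which also proves \eqref{eq:hull} for $\tau=m$.

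Next let $\tau<m$ be a knot. Then \eqref{eq:hull} is equivalent to
\[
\bar f(\sigma)\le a-\sigma+\bar f(\tau)-\bar f(\tau)\,\frac{a+b-\tau}{b+\sigma-\tau}.
\]
The right side is concave in $\sigma\in[0,\tau]$. The inequality holds at the knots in this interval, and hence throughout it.

Finally fix $\sigma$. We have proved \eqref{eq:hull} at $\tau=\sigma$ and at every larger knot. Between consecutive such points both sides are affine in $\tau$.
\end{proof}

\begin{lem}\label{lem:parach}
If $\Lambda(d)\ge r$, then $d^*(r)\ge d$.
\end{lem}
\begin{proof}
Take optimal functions $f_i$. Relay $i$ computes $\sigma_i=a_i-\alpha_i$. If $\sigma_i<m_i$, it listens for the fraction $t_i=\bar f_i(\sigma_i)/\alpha_i$; otherwise $t_i$ is arbitrary.

Consider a state of cost at most $d$, and put $\tau_i=\min\{m_i,\ \sigma_i+b_i-\beta_i\}$. Then
\[
\min\{t_i\alpha_i,(1-t_i)\beta_i\}\ge\bar f_i(\tau_i).
\]
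This is trivial if $\tau_i=m_i$, and otherwise follows from Lemma~\ref{lem:hull} and the monotonicity of $\bar f_i$. Since $\sum_i\tau_i\le d$, we can increase the $\tau_i$ to a point of $\mathcal P(d)$, which does not increase $\sum_i\bar f_i(\tau_i)$. This sum is concave, so its minimum over $\mathcal P(d)$ is attained at a vertex. Hence $\rhd\ge\Lambda(d)\ge r$, and Lemma~\ref{lem:ach} applies.
\end{proof}

\begin{lem}\label{lem:parconv}
If $\Lambda(d)\le r$, then $d^*(r)\le d$.
\end{lem}
\begin{proof}
For path $i$, take as test states the pairs
\[
(\alpha_i,\beta_i)=(a_i-\sigma,\ b_i+\sigma-\tau),\qquad\sigma\le\tau<m_i\text{ in }S_i ,
\]
which have cost $\tau$. Add one test state of cost $m_i$, in which the weaker hop has exponent $0$ and the other is at its maximum. Let $\mathcal W$ consist of all combinations of test states of total cost at most $d$.

Given a local schedule and $\tau\in S_i$, let $f_i(\tau)$ be the least value of $\min\{t_i\alpha_i,(1-t_i)\beta_i\}$ over the test states of path $i$ of cost at most $\tau$. Then $f_i$ is nonincreasing and $f_i(m_i)=0$. For $\sigma\le\tau<m_i$, let $t$ be the fraction used when $\alpha_i=a_i-\sigma$. We have
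\[
f_i(\sigma)\le t(a_i-\sigma),\qquad f_i(\tau)\le(1-t)(b_i+\sigma-\tau),
\]
which gives \eqref{eq:adm}. So the $f_i$ are admissible, and some $v\in V(d)$ has $\sum_if_i(v_i)\le\Lambda(d)\le r$. The test states attaining the values $f_i(v_i)$ form a state of $\mathcal W$ with $\rhd\le r$. Lemma~\ref{lem:conv} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
The first assertion follows from Lemmas~\ref{lem:parach} and~\ref{lem:parconv} and the identity $\Lambda(\sum_im_i)=0$.

Now let the paths be identical. Each vertex has $j$ coordinates equal to $0$, one further coordinate equal to $\sigma$, and the rest equal to $m$. By symmetry and convexity, we may replace every $f_i$ by the average $f$ of these functions. If $\sigma=0$, the only constraint is $0\le f(0)\le p$. Then $\Lambda=(j+1)p$, in agreement with \eqref{eq:Lambda}.

If $\sigma>0$, put $P=f(0)$ and $Q=f(\sigma)$. We must maximize $jP+Q$ subject to
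\[
0\le Q\le P\le p,\qquad Q\le(a-\sigma)\parallel b,\qquad\frac Pa+\frac Q{b-\sigma}\le1 .
\]
The last constraint and $Q\le P$ imply $Q\le a\parallel(b-\sigma)$. The smaller of $(a-\sigma)\parallel b$ and $a\parallel(b-\sigma)$ is $q$, so we may replace the middle constraint by $Q\le q$.

Ignore the constraint $0\le Q\le P$ for the moment, and put $\Delta=(p/a+q/(b-\sigma)-1)^+$. The maximum is then attained at $(p-a\Delta,\,q)$ or at $(p,\,q-(b-\sigma)\Delta)$, and its value is \eqref{eq:Lambda}. Both points satisfy $0\le Q\le P$, because $q\le p\le a$ and $q\le a\parallel(b-\sigma)$.
\end{proof}

For unequal paths the linear program can be exponentially large. Some such difficulty is inherent, because evaluating $\Lambda$ is at least as hard as the subset-sum problem. To see this, let $b_i=2a_i$. We claim that
\[
\Lambda(d)\le\tfrac23\Big(\sum_ia_i-d\Big)\iff\text{some subset of the }a_i\text{ sums to }d .
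\]
If such a subset exists, use the corresponding vertex and the bound $f_i(0)\le2a_i/3$. Otherwise every vertex has a coordinate with $0<v_i<a_i$. The values $2a_i/3,\ 2a_i/5,\ 0$ at the points $0,\ a_i/2,\ a_i$ are admissible. By Lemma~\ref{lem:hull}, their concave majorant is admissible on $S_i$. It equals $\frac23(a_i-\tau)$ at the endpoints and exceeds it for $0<\tau<a_i$, which proves the claim.

\section{Concluding Remarks}\label{sec:conc}
For one single-antenna half-duplex relay, the DMT is now known for all exponents and rates under static schedules, receive CSI and global CSI. The two classical strategies suffice whenever the first hop is at least as strong as the second. When the first hop is weaker and a direct link is present, neither is optimal anywhere in the main range. The relay should then count on a share of the direct link, as prescribed by \eqref{eq:sched}.

For parallel relays, the optimization over local schedules reduces to a finite linear program. This reduction relies on the orthogonality of the paths. We have not treated relays that interfere with or overhear one another, or nodes with several antennas.

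\appendices
\section{Proof of Lemma~\ref{lem:conv}}
Let $N$ be the number of relays, $J$ the message and $\hat J$ its estimate. Let $T$ be the vector of realized listening fractions, which is random in general.

\emph{Step 1: fixed gains.} Put $\kappa_1=N(2+\log2)$. We show that for all gains $g$, all $n\ge1$ and all $\xi\ge\kappa_1$,
\begin{equation}\label{eq:strong}
\Pr\{\hat J=J,\ I(T,g)\le R-\xi\}\le2^Ne^{\kappa_1-\xi}.
\end{equation}
The proof is a standard change of measure, in the spirit of \cite{PPV}.

Fix one of the $2^N$ cuts, and let $I_\Omega(T,g)$ be its value. Condition on all private randomness and on the noises at the source-side relays. No link enters the source side from the other side. Hence $J$ determines the source-side input vectors $\mathbf x_k$ and the source-side modes.

Subtract from the destination-side observations the contributions of the destination-side transmitters. What remains at time $k$ is
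\[
\mathbf y_k=H_k\mathbf x_k+\mathbf z_k ,
\]
where $H_k$ contains the gains of the links that cross the cut and are active at time $k$. A receiver that is not listening is given a zero row and observes pure noise. Let $O$ consist of the source-side modes and $\mathbf y_1,\dots,\mathbf y_n$. The matrix $H_k$ is determined by those modes and $\mathbf y_1,\dots,\mathbf y_{k-1}$. Both $T$ and $\hat J$ are functions of $O$, and
\[
\sum_k\log\det(\mathbf I+H_kH_k^*)=nI_\Omega(T,g).
\]

Let $\mathbb Q$ be the law of $O$ under which the source-side modes are uniform and $\mathbf y_k$ is conditionally $\mathcal{CN}(0,\mathbf I+H_kH_k^*)$. This law does not depend on $J$. We have
\[
\mathbf y_k^*(\mathbf I+H_kH_k^*)^{-1}\mathbf y_k
=\min_{\mathbf x}\big(\|\mathbf x\|^2+\|\mathbf y_k-H_k\mathbf x\|^2\big)
\le\|\mathbf x_k\|^2+\|\mathbf z_k\|^2 .
\]
There are at most $2N$ inputs, each of energy at most $n$. So the density of $O$ given $J$, relative to $\mathbb Q$, is at most
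\[
2^{Nn}\,e^{\sum_k\|\mathbf x_k\|^2}\prod_k\det(\mathbf I+H_kH_k^*)\le e^{n(I_\Omega(T,g)+\kappa_1)} .
\]
Summing over the $e^{nR}$ equally likely messages,
\[
\Pr\{\hat J=J,\ I_\Omega(T,g)\le R-\xi\}
\le e^{-nR}\,e^{n(R-\xi+\kappa_1)}\sum_j\mathbb Q(\hat J=j)\le e^{\kappa_1-\xi}.
\]
Removing the conditioning and taking a union bound over the cuts gives \eqref{eq:strong}.

\emph{Step 2: coupling the test states.} Fix $\lambda\in(0,1)$ and a vector $\zeta=(\zeta_\ell)$ of complex numbers of modulus at most $1$. For $\omega\in\mathcal W$, define gains
\[
g_\ell(\omega,\zeta)=\zeta_\ell\,\rho^{\lambda\omega_\ell/2}.
\]
Run the code on these $|\mathcal W|$ channels with the same message, noises and private randomness. A relay with receive CSI behaves identically in any two runs in which its incoming exponent is the same. Thus, for every outcome, the realized fractions $T(\omega)$ are the values on $\mathcal W$ of a schedule in the relevant class.

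By hypothesis, some $\omega\in\mathcal W$ then has $\rhd(T(\omega),\omega)\le r$. For this $\omega$ and all large $\rho$,
\[
I\big(T(\omega),g(\omega,\zeta)\big)\le\lambda r\log\rho+N\log3\le R-\tfrac12(1-\lambda)r\log\rho .
\]
By \eqref{eq:strong} and a union bound over $\mathcal W$, the probability that all runs decode correctly tends to zero, uniformly in $\zeta$. Write $P_e(g)$ for the error probability given the gains. For large $\rho$ we obtain
\begin{equation}\label{eq:sum}
\sum_{\omega\in\mathcal W}P_e\big(g(\omega,\zeta)\big)\ge\tfrac12\qquad\text{for every }\zeta .
\end{equation}

\emph{Step 3: averaging over the fading.} Let $E$ be the number of links. The gains $g(\omega,\zeta)$ correspond to $h_\ell=\zeta_\ell\rho^{(\lambda\omega_\ell-\bar\omega_\ell)/2}$. These lie in the unit disc, where the density of $h_\ell$ is at least $1/(\pi e)$. A change of variables gives, for each $\omega\in\mathcal W$,
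\[
P_e\ge e^{-E}\rho^{-s(\lambda\omega)}\,\mathbb E_\zeta\,P_e\big(g(\omega,\zeta)\big),
\]
with $\zeta$ uniform on the product of unit discs. Summing over $\omega$ and using \eqref{eq:sum},
\[
P_e\ge\frac{e^{-E}}{2|\mathcal W|}\,\rho^{-\max_{\omega\in\mathcal W}s(\lambda\omega)} .
\]
The diversity is therefore at most $\max_{\omega\in\mathcal W}s(\lambda\omega)$. Letting $\lambda\uparrow1$ proves the lemma.\hfill$\square$

\begin{thebibliography}{12}
\bibitem{ZT} L.~Zheng and D.~N.~C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~5, 2003.
\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.
\bibitem{PAT} S.~Pawar, A.~S. Avestimehr, and D.~N.~C. Tse, ``Diversity-multiplexing tradeoff of the half-duplex relay channel,'' in \emph{Proc. Allerton Conf.}, 2008, arXiv:0810.2133.
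\bibitem{AES} K.~Azarian, H.~El~Gamal, and P.~Schniter, ``On the achievable diversity-multiplexing tradeoff in half-duplex cooperative channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~12, 2005.
\bibitem{GKGP} D.~G\"und\"uz, M.~A. Khojastepour, A.~Goldsmith, and H.~V. Poor, ``Multi-hop MIMO relay networks: Diversity-multiplexing trade-off analysis,'' \emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~5, 2010.
\bibitem{KOD} R.~Kolte, A.~\"Ozg\"ur, and S.~Diggavi, ``When are dynamic relaying strategies necessary in half-duplex wireless networks?'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015, arXiv:1405.1782.
\bibitem{OD} A.~\"Ozg\"ur and S.~Diggavi, ``Dynamic QMF for half-duplex relay networks,'' in \emph{Proc. IEEE ISIT}, 2012.
\bibitem{KO} R.~Kolte and A.~\"Ozg\"ur, ``Generalized diversity-multiplexing tradeoff of half-duplex relay networks,'' in \emph{Proc. IEEE ISIT}, 2013, arXiv:1305.3364.
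\bibitem{NPTN} V.~Nagpal, S.~Pawar, D.~Tse, and B.~Nikoli\'c, ``Cooperative multiplexing in the multiple antenna half duplex relay channel,'' in \emph{Proc. IEEE ISIT}, 2009, arXiv:0901.2164.
\bibitem{KV} S.~Karmakar and M.~K. Varanasi, ``The diversity multiplexing tradeoff of the MIMO half-duplex relay channel,'' arXiv:1106.6323.
\bibitem{CTKS} M.~Cardone, D.~Tuninetti, R.~Knopp, and U.~Salim, ``On Gaussian half-duplex relay networks,'' arXiv:1301.5522.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.
\end{thebibliography}

\end{document}
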